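\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mH}{\mathbb{H}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Smooth classes of stable proper Fredholm maps]{On the smooth classification of stable proper Fredholm maps between Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that stable proper Fredholm maps between Hilbert manifolds are determined, up to diffeomorphisms of source and target, by homotopy data: a transverse pull-back square which induces a weak homotopy equivalence on the equisingularity leaves can be deformed into a pair of diffeomorphisms. There is no restriction on the index, on the singularities or on the manifolds, and every proper Fredholm homotopy class of maps into a Hilbert space contains stable maps. For Morin maps of index zero we deduce that topological equivalence implies smooth equivalence, and we characterize the global polynomial normal forms of every order.
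\end{abstract}

\maketitle

\section*{Introduction}

Abbondandolo and Rot \cite{AR20}, following Elworthy and Tromba \cite{ET70}, classified the proper Fredholm maps from a Hilbert manifold into its model space $\mH$ up to proper Fredholm homotopy. Their invariants, computed further in \cite{AR2,RT23}, record what can be learned about the equation $f(x)=y$ by deforming $f$. They do not record how solutions appear, collide and disappear as $y$ varies. For this one has to classify maps up to \emph{equivalence}: $f_0:M_0\to N_0$ and $f_1:M_1\to N_1$ are equivalent if $f_1\circ\phi=\psi\circ f_0$ for some diffeomorphisms $\phi$ and $\psi$. Our main aim is to show that for stable maps this much finer problem is again a problem of homotopy theory. We then specialize the answer to index zero and apply it to global normal forms.

The search for global normal forms of nonlinear operators goes back to Ambrosetti and Prodi \cite{AP72} and to Berger and Church \cite{BC79}, who recognized a semilinear Dirichlet operator as a global fold. Global cusps were found by Church, Dancer and Timourian \cite{CDT93}, up to homeomorphisms, and by Malta, Saldanha and Tomei \cite{MST97}, up to diffeomorphisms. See \cite{CT97,CR26} for surveys. These results concern maps which reduce globally to families of functions of one real variable. On the topological side, homotopy equivalent Hilbert manifolds are diffeomorphic \cite{BK69,Mou68,EE70}. Burghelea, Saldanha and Tomei \cite{BST03} extended this to manifolds with a submanifold of finite codimension, in order to straighten critical sets. Theirs is the closest precedent for Theorem \ref{main1}, which treats the map itself and allows arbitrary stable singularities.

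Let us give the definitions. A proper Fredholm map $f:M\to N$ between Hilbert manifolds is \emph{locally reducible} if every point of $N$ has a neighborhood $V$ such that $f|_V:f^{-1}(V)\to V$ is equivalent to $g\times\id_\mH$, for a proper map $g$ between finite dimensional manifolds. It is \emph{stable} if moreover these maps $g$ are stable in the sense of Mather. Stability can be checked by a linear condition on each fiber, just as in finite dimensions; see Appendix \ref{app:stable}.

A vector field $Y$ on an open subset $V$ of $N$ is \emph{liftable} if $Y\circ f=df\circ\tilde Y$ for some vector field $\tilde Y$ on $f^{-1}(V)$. If $f$ is locally reducible, the orbits of the liftable fields are immersed submanifolds of finite codimension, which we call the \emph{leaves} of $f$. Along a leaf the solution set of $f(x)=y$, together with its singularities, does not change. For the global fold $(t,v)\mapsto(t^2,v)$ the leaves are two open half-spaces and a hyperplane. In general there may be uncountably many leaves, of unbounded codimension.

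A \emph{morphism} $f_0\to f_1$ between locally reducible maps is a pair of smooth maps $(\phi,\psi)$ with $f_1\circ\phi=\psi\circ f_0$, such that $\psi$ is transverse to the leaves of $f_1$ and $(f_0,\phi)$ is a diffeomorphism from $M_0$ onto the fiber product $N_0\times_{N_1}M_1$. For stable maps it is enough that $\psi$ be transverse to $f_1$ (Lemma \ref{lem:stable}), so morphisms are then just transverse pull-back squares. No Fredholm or properness condition is imposed on $\psi$. A morphism is an \emph{open embedding}, or an \emph{equivalence}, if $\psi$ is a diffeomorphism onto an open subset of $N_1$, or onto $N_1$. It is a \emph{weak equivalence} if $\psi$ induces a bijection between the sets of leaves and a weak homotopy equivalence between corresponding leaves.

\begin{maintheorem}\label{main1}
Let $f_0$ and $f_1$ be stable, or more generally locally reducible, proper Fredholm maps between Hilbert manifolds. Every morphism $f_0\to f_1$ is homotopic through morphisms to an open embedding. It is homotopic to an equivalence if and only if it is a weak equivalence.
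\end{maintheorem}

For identity maps this is the classification of Hilbert manifolds by homotopy type. A first consequence is a necessary and sufficient condition for a stable equation to be globally equivalent to a single finite dimensional one.

\begin{maintheorem}\label{main2}
Let $f:M\to N$ be locally reducible. Then $f$ is equivalent to $f\times\id_\mH$. Moreover, $f$ is equivalent to $g\times\id_\mH$ for some proper map $g$ between finite dimensional manifolds if and only if $N$ contains a finite dimensional submanifold $P$, transverse to the leaves, such that $P\cap S\to S$ is a weak homotopy equivalence for every leaf $S$. In this case one can take $g=f|_P:f^{-1}(P)\to P$.
\end{maintheorem}

We turn to index zero. Let $\cP_d\cong\mR^d$ be the space of monic real polynomials of degree $d$, and let
\[
g_d:\{(x,p)\in\mR\times\cP_d\mid p(x)=0\}\longrightarrow\cP_d
\]
be the projection. For $d=2,3,4,5$ the map $g_d\times\id_\mH$ is the global fold, cusp, swallowtail and butterfly. For $\omega=(d_1,\dots,d_l)$, $l\geq0$, let $g_\omega$ be the disjoint union of the pull-backs of the maps $g_{d_i}$ to $\cP_\omega:=\cP_{d_1}\times\dots\times\cP_{d_l}$. A \emph{Morin map} is a proper Fredholm map which is, locally over its target, equivalent to a restriction of some $g_\omega\times\id_\mH$. By the normal forms of Morin and Mather, these are the stable maps of index zero with $\dim\ker df\leq1$.

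Each point $x$ in the source of a Morin map has a multiplicity $m(x)$, that of the corresponding root. A \emph{stratum} is the set of those $y$ whose fiber has a given unordered list of multiplicities. A \emph{continuous morphism} of Morin maps is a pair of continuous maps with $f_1\circ\phi=\psi\circ f_0$, such that $\phi$ maps each fiber bijectively onto a fiber and preserves multiplicities. The classification of Morin maps is purely topological.

\begin{maintheorem}\label{main3}
For Morin maps $f_0$ and $f_1$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $f_0$ and $f_1$ are equivalent by diffeomorphisms.
\item $f_0$ and $f_1$ are equivalent by homeomorphisms.
\item There is a continuous morphism $f_0\to f_1$ which induces weak homotopy equivalences between all corresponding strata.
\end{enumerate}
\end{maintheorem}

An \emph{ordering function} for $f$ is a continuous function $M\to\mR$ which is injective on each fiber. Scalar ordinary differential operators have one: $u\mapsto u(0)$ for first order periodic problems, and $u\mapsto u'(0)$ for second order Dirichlet problems. Given an ordering function and a sequence $\mu=(m_1,\dots,m_l)$ of positive integers, let $N_\mu$ be the set of $y$ whose preimages, in increasing order, have multiplicities $m_1,\dots,m_l$. We write $|\mu|=m_1+\dots+m_l$.

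\begin{maintheorem}\label{main4}
Let $f:M\to N$ be a Morin map with an ordering function. Assume that $N$ is connected and that the largest number $d$ of points in a fiber is positive and finite. Then $f$ is equivalent to the restriction of $g_d\times\id_\mH$ over an open subset of $\cP_d\times\mH$. It is equivalent to $g_d\times\id_\mH$ itself if and only if $N_\mu$ is contractible for every $\mu$ with $|\mu|\leq d$ and $|\mu|\equiv d\bmod 2$.
\end{maintheorem}

In finite dimensions, stable maps are dense only in Mather's nice dimensions \cite{Mat}. Our last result shows that stability costs nothing at the level of homotopy classes, so that Theorem \ref{main1} refines every one of the classes found in \cite{AR20}.

\begin{maintheorem}\label{main5}
Every proper Fredholm map from a Hilbert manifold into $\mH$ is proper Fredholm homotopic to a stable map.
\end{maintheorem}

A single homotopy class can contain infinitely many equivalence classes. If $0$ is a regular value of $a:\mH\to\mR$, then $(t,w)\mapsto(t^3-a(w)t,w)$ is a Morin map in the homotopy class of the identity. Its values with three preimages form a set homotopy equivalent to $\{a>0\}$, which can have the homotopy type of any sphere.

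To prove Theorem \ref{main1}, we exhaust the target by sets which automorphisms of $f$ can compress into any neighborhood of a compact set. Near compact sets we have general position, Kuiper's theorem and a lifting property at our disposal, and a back-and-forth argument concludes. Several ingredients are borrowed. The exhaustion adapts the expanding tubes of Eells and Elworthy \cite{EE70}, and the back-and-forth scheme is familiar from the theory of $\mR^\infty$-manifolds \cite{Sak84}. The lifting property rests on a lemma of Weiss \cite{Wei05}, which spares us any induction over the leaves. Pull-back squares were used to classify singular maps up to cobordism by Rim\'anyi and Sz\H{u}cs \cite{RS98}, and the spaces $\cP_d$ serve as classifying spaces in the work of Katz \cite{Kat22}.

We end with an application of Theorem \ref{main3}. Let $\Omega\subset\mR^n$, $n\leq3$, be a smooth bounded domain with Dirichlet eigenvalues $\lambda_1<\lambda_2\leq\dots$, and consider
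\[
f:H^1_0(\Omega)\to H^{-1}(\Omega),\qquad f(u)=-\Delta u-\lambda u+u^3,\qquad \lambda_1<\lambda<\lambda_1+\varepsilon .
\]
For small $\varepsilon$ this map is equivalent to the global cusp by homeomorphisms \cite{CDT93}. We claim that \emph{for small $\varepsilon$ it is equivalent to the global cusp by diffeomorphisms}. It suffices to check that every critical point $u$ is a smooth fold or cusp, in the sense of \cite[Section 2]{MST97}. Indeed, by \cite{CDT93} the map $f$ is proper and each fiber then contains at most one critical point, so $f$ is a Morin map.

The second eigenvalue of $J=-\Delta-\lambda+3u^2$ is at least $\lambda_2-\lambda$. Hence $\ker J$ is spanned by one function $e$ with $\|e\|_2=1$, and $J$ is coercive on $e^\perp$, uniformly in $u$ and for small $\varepsilon$. From $\int|\nabla e|^2+3\int u^2e^2=\lambda$ we get $\|ue^2\|_{H^{-1}}\leq C\|ue\|_2\|e\|_6\leq C'\sqrt\varepsilon$. The Lyapunov--Schmidt reduction of $f$ along $e$ has quadratic coefficient $3\int ue^3$. If this is not zero, $u$ is a fold. If it is zero, the cubic coefficient is
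\[
\int e^4-18\,\langle J^{-1}(ue^2),ue^2\rangle\geq|\Omega|^{-1}-C''\varepsilon>0 .
\]
The differential $w\mapsto6\int ue^2w$ of the vanishing eigenvalue is not zero, since otherwise $\lambda$ would be a Dirichlet eigenvalue. So $u$ is a cusp, and the claim follows.

\section{Setup}\label{sec:setup}

Throughout, $\mH$ is the separable infinite dimensional real Hilbert space. Hilbert manifolds are modeled on $\mH$, separable, metrizable and possibly empty. Maps are smooth unless they are called continuous, and Fredholm maps have constant index. We use freely that $GL(\mH)$ is contractible \cite{Kui65} and that every Hilbert manifold is diffeomorphic to an open subset of $\mH$ \cite{EE70}. ``Near $K$'' means on, or over, some open neighborhood of $K$.

Let $f:M\to N$ be locally reducible. Liftable fields always come with a chosen lift. More generally, if $E$ is a Hilbert space and $V\subset N$ is open, a bundle map $\Gamma:V\times E\to TV$ is liftable if $\Gamma(f(x))=df(x)\tilde\Gamma(x)$ for a bundle map $\tilde\Gamma:f^{-1}(V)\times E\to TM$. Liftable maps can be added and multiplied by functions on $V$. Since $f$ is proper, a trajectory of a lift exists as long as its projection does. Thus flows of liftable fields are local equivalences of $f$.

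Let $\cT_y\subset T_yN$ be the space of values at $y$ of liftable fields. It lies in $\im df(x)$ for all $x\in f^{-1}(y)$. A \emph{chart} is an equivalence of $f|_V$ with $g\times\id_\mH$, where $g:X\to P$ is finite dimensional. Restricting vector fields to slices shows that in a chart $\cT_{(p,v)}=\cT^g_p\times\mH$, where $\cT^g_p$ is the corresponding space for $g$. The chart is \emph{centered} at $(p,v)$ if $\cT^g_p=0$, and then $\{p\}\times\mH$ is a \emph{plaque}. Centered charts exist at every point: the flow of a liftable field of $g$ which does not vanish at $p$ splits off a factor $\id_\mR$ near $p$, and this lowers $\dim P$.

Liftable fields are tangent to all plaques, and each plaque is swept out by trajectories of liftable fields. Hence two plaques through a point agree near that point. The plaques therefore form an atlas for a new manifold structure on the set $N$. We denote this manifold by $N^f$. Its components are the leaves and its tangent spaces are the spaces $\cT_y$.

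We usually denote a morphism $(\phi,\psi)$ by $\psi$ alone, but identities between morphisms refer to both components. A \emph{homotopy} is a smooth family of morphisms, which we may take to be constant near the ends of the time interval. It is \emph{relative to} $A\subset N_0$ if it is stationary over $A$. An \emph{isotopy} of $f$ is a homotopy of self-equivalences which starts at the identity. Its \emph{support} is the smallest closed subset of $N$ off which it is stationary.

\begin{lemma}\label{lem:local}
Let $\psi:f_0\to f_1$ be a morphism and $y\in N_0$. There are charts centered at $y$ and $\psi(y)$, with the same $g$, in which $\psi$ has the form $(p,v)\mapsto(p,\psi'(p,v))$.
\end{lemma}

\begin{proof}
Take a chart centered at $\psi(y)$. By transversality, the $P$-component $q$ of $\psi$ is a submersion at $y$, so after shrinking $P$ it is a projection $P\times\mH\to P$. Near $y$ the map $f_0$ is the pull-back of $g$ by $q$, which is $g\times\id_\mH$.
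\end{proof}

It follows that $d\psi(y)$ induces an isomorphism $T_yN_0/\cT_y\to T_{\psi(y)}N_1/\cT_{\psi(y)}$, so morphisms can be composed. It also follows that $\psi:N_0^{f_0}\to N_1^{f_1}$ is smooth and that, locally, plaques of $f_0$ are preimages of plaques of $f_1$. A homotopy, extended constantly in time, is a morphism $\id_\mR\times f_0\to f_1$. In particular, a morphism homotopic to a weak equivalence is a weak equivalence.

\begin{lemma}\label{lem:deform}
Let $\psi:f_0\to f_1$ be a morphism.
\begin{enumerate}[(i)]
\item Let $\psi_t$ be a homotopy of $\psi$ defined over an open set $U$, and let $\lambda:N_0\to[0,1]$ have support in $U$. Then $y\mapsto\psi_{t\lambda(y)}(y)$, extended by $\psi$, is a homotopy defined over $N_0$.
\item Let $\Gamma:V\times E\to TV$ be liftable for $f_1$, and let $u:[0,1]\times N_0\to E$ be smooth. The solution of
\[
\partial_t\psi_t(y)=\Gamma(\psi_t(y))\,u(t,y),\qquad\psi_0=\psi,
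\]
defines a homotopy over the open set where it exists up to time $1$. This homotopy is stationary where $u(\cdot,y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compose the homotopy with the graph morphism $(t\lambda,\id):f_0\to\id_\mR\times f_0$. For (ii), compose the graph morphism $(\id,\psi):f_0\to\id_{N_0}\times f_1$, the flow of the liftable field $(0,\Gamma u)$ on $N_0\times V$, and the projection $\id_{N_0}\times f_1\to f_1$.
\end{proof}

We refer to (i) as \emph{cutting off} a homotopy. A homotopy defined near a compact set $Z$ becomes global in this way, without being changed near $Z$. If it was stationary near $Z\cap F$, with $F$ closed, we can choose the cut-off so that the result is relative to $F$.

\begin{lemma}\label{lem:anchor}
There are a separable Hilbert space $E$ and liftable bundle maps $\Lambda:N\times E\to TN$ and $L:TN\to TN$ such that, for all $y$, the image of $\Lambda(y)$ is $\cT_y$ and $L(y)-I$ has finite rank.
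\end{lemma}

\begin{proof}
In a chart, take for $L$ the projection onto the $\mH$-direction. For each $r$, the open set $\{p\mid\dim\cT^g_p\geq r\}$ is covered by countably many open sets carrying $r$ independent liftable fields. So there is a sequence $Y_j$ of compactly supported liftable fields of $g$ which spans $\cT^g_p$ at every $p$. By properness the lifts can be taken with compact support too. Rescale so that $Y_j$ and its lift have $C^j$-norm at most $2^{-j}$. Then $\Lambda(a,v)=(\sum_ja_jY_j,v)$, for $(a,v)\in\ell^2\oplus\mH$, has the required properties in the chart.

Now take a countable locally finite partition of unity $\{\lambda_i\}$ subordinate to charts. Set $L=\sum\lambda_iL_i$, and set $\Lambda=\sum\lambda_i\Lambda_i$ on the Hilbert sum $E$ of the domains of the $\Lambda_i$.
\end{proof}

We recall Mather's criterion for stability \cite{Mat,GWPL76}. A proper map $g:X\to P$ between finite dimensional manifolds is stable if and only if every vector field along $g$ has the form $dg\,\xi+\eta\circ g$, with vector fields $\xi$ on $X$ and $\eta$ on $P$. Let $\theta_x$ and $\theta(g)_x$ be the modules of germs at $x$ of vector fields on $X$ and along $g$, let $\mathfrak m_p$ be the ideal of germs vanishing at $p$, and set
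\[
T^1(g,p)=\prod_{x\in g^{-1}(p)}\theta(g)_x\big/\bigl(dg\,\theta_x+g^*\mathfrak m_p\,\theta(g)_x\bigr).
\]
Composing vector fields on $P$ with $g$ defines a linear map $\kappa:T_pP\to T^1(g,p)$. The criterion says that $g$ is stable over a neighborhood of $p$ if and only if $\kappa$ is onto.

\begin{lemma}\label{lem:stable}
Let $f_0$ and $f_1$ be stable. If $\psi$ is transverse to $f_1$ and $(f_0,\phi)$ is a diffeomorphism onto $N_0\times_{N_1}M_1$, then $(\phi,\psi)$ is a morphism.
\end{lemma}

\begin{proof}
Work in charts, restrict $\psi$ to a slice $P_0\times\{v\}$ and project to $P_1$. This reduces the claim to a transverse pull-back square $g_0\to g_1$ of finite dimensional stable maps, with $\psi(p_0)=p_1$. The two fibers have the same local algebras, and the sequence of vector bundles $0\to TX_0\to TP_0\oplus TX_1\to TP_1\to0$ over $X_0$ is exact. Tensoring it with these algebras gives an isomorphism $T^1(g_0,p_0)\cong T^1(g_1,p_1)$ under which $\kappa_0=\kappa_1\circ d\psi$. Since $\kappa_0$ is onto, $\im d\psi+\ker\kappa_1=T_{p_1}P_1$.

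It remains to see that $\ker\kappa_1\subset\cT^{g_1}_{p_1}$. Take coordinates $y_i$ centered at $p_1$. If $\kappa_1(w)=0$, a partition of unity gives $w=dg_1\,\xi+\sum(y_i\circ g_1)\zeta_i$ near the fiber. By stability $\zeta_i=dg_1\,\xi_i+\eta_i\circ g_1$ there. So $w-\sum y_i\eta_i$ is liftable, and its value at $p_1$ is $w$.
\end{proof}

\section{Thin sets can be compressed towards compact sets}\label{sec:thin}

Let $f:M\to N$ be locally reducible. We regard $N$ as an open subset of $\mH$ and fix $L$ as in Lemma \ref{lem:anchor}. Notice that $\|L(y)\|\geq1$. Let $e_1,e_2,\dots$ be an orthonormal basis, let $\mH_k$ be the span of its first $k$ vectors, and let $Q_k$ be the orthogonal projection onto $\mH_k^\perp$. The open sets
\[
O_k=\{y\in N\mid\|Q_k(L(y)-I)\|<1/2\}
\]
increase and cover $N$. On $O_k$ we have the liftable bundle map
\[
\Gamma_k(y)=L(y)\bigl(Q_kL(y)|_{\mH_k^\perp}\bigr)^{-1}:\mH_k^\perp\to\mH,\qquad Q_k\Gamma_k=I,\qquad\|\Gamma_k\|\leq2\|L\|.
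\]

Let $\delta$ be the path distance on $N$ with length element $|dy|/(2\|L(y)\|)$. It may be infinite, and it induces the topology of $N$. Call a subset of $N$ \emph{good} if its closure in $\mH$ lies in $N$ and $L$ oscillates by at most $1/4$ on it. Let $\epsilon(y)$ be the supremum of the radii $r\leq1$ for which the ball $B_\delta(y,r)$ is good. This function is positive and $1$-Lipschitz for $\delta$.

A path which starts at $y$, is defined on a half-open interval and has $\delta$-length less than $\epsilon(y)$ stays in a good set. It thus has finite length for the norm and converges to a point of $N$. In particular, $N$ contains the open norm ball of radius $2\epsilon(y)$ about $y$. So $\epsilon$, extended by zero, is continuous on $\mH$, and the sets
\[
D_j=\{y\in\mH\mid|y|\leq j,\ |Q_jy|\leq\epsilon(y)-1/j\}
\]
are closed in $\mH$. They satisfy $D_j\subset\Int D_{j+1}$, and their union is $N$.

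\begin{definition}
A subset of $N$ is \emph{thin} if it is contained in some $D_j$.
\end{definition}

Compact sets are thin, and so are closures and finite unions of thin sets. An isotopy with thin support maps thin sets to thin sets.

\begin{lemma}\label{lem:rho}
Let $D$ be thin. Then $L$ is bounded on $D$, and there is a constant $C$ such that the following holds for all large $k$. The solution of
\[
\partial_s\rho_s(y)=-\Gamma_k(\rho_s(y))\,Q_ky,\qquad\rho_0(y)=y,
\]
exists for $(s,y)\in[0,1]\times D$ and satisfies
\[
Q_k\rho_s(y)=(1-s)Q_ky,\qquad|\partial_s\rho_s(y)|\leq C|Q_ky| .
\]
The track $\rho([0,1]\times D)$ is thin and its closure lies in $O_k$. The closure of $\rho_1(D)$ is a compact subset of $O_k\cap\mH_k$.
\end{lemma}

\begin{proof}
Let $y\in D\subset D_j$. The segment from $y$ to $z=y-Q_jy$ has $\delta$-length at most $|Q_jy|/2$. Therefore $z\in B_\delta(y,\epsilon(y))$, and $z$ belongs to the compact set $Z=D_j\cap\mH_j$. For all large $k\geq j$ we have $\|Q_k(L-I)\|\leq1/8$ on $Z$. Hence on $B_\delta(y,\epsilon(y))$ we have
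\[
\|Q_k(L-I)\|\leq3/8,\qquad2\|L\|\leq C:=1+2\max_Z\|L\| .
\]
The solution has $\delta$-speed at most $|Q_ky|<\epsilon(y)$, so it exists on $[0,1]$ and stays in this ball. Moreover
\[
\epsilon(\rho_s(y))-|Q_k\rho_s(y)|\geq\epsilon(y)-s|Q_ky|-(1-s)|Q_ky|\geq1/j
\]
and $|\rho_s(y)|\leq j+Cj$. So the track is thin. The remaining statements follow.
\end{proof}

\begin{proposition}\label{prop:compress}
Let $D$, $k$ and $\rho$ be as in Lemma \ref{lem:rho}, and let $K\subset D$ be compact, possibly empty. Let $U,W\subset N$ be open sets with
\[
U\supset\overline{\rho_1(D)}\cup\rho([0,1]\times K),\qquad W\supset\overline{\rho([0,1]\times D)} .
\]
Then there is an isotopy $h_t$ of $f$, with thin support contained in $W\setminus K$, such that $h_1(D)\subset U$.
\end{proposition}

\begin{proof}
The liftable field $Y(y)=-\Gamma_k(y)Q_ky$ has the trajectories $t\mapsto\rho_{1-e^{-t}}(y)$. Choose an open neighborhood $U'$ of $K$ with $\rho([0,1]\times U')\subset U$. Choose $\lambda:\mH\to[0,1]$ with thin support in $(W\cap O_k)\setminus K$ and equal to $1$ on $\overline{\rho([0,1]\times D)}\setminus U'$. The field $\lambda Y$ is bounded on $\mH$, hence complete. Its flow moves each $y\in D$ forward along the trajectory of $Y$.

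If the orbit of $y$ meets $U'$ before time $\tau$, it lies in $U$ at time $\tau$. Otherwise $\lambda=1$ along it, and at time $\tau$ it is within $Ce^{-\tau}|y|$ of the compact set $\overline{\rho_1(D)}\subset U$. As $D$ is bounded, the flow up to a large time $\tau$ is the required isotopy.
\end{proof}

\begin{definition}
A \emph{compressible pair} $(A,B)$ consists of closed thin sets $A\subset\Int B$ for which there is a compact set $K\subset\Int B$, called a \emph{core}, with the following property: $A$ can be carried into any neighborhood of $K$ by an isotopy of $f$ with support in $\Int B$.
\end{definition}

\begin{lemma}\label{lem:pair}
Every neighborhood of a compact set $K\subset N$ contains a compressible pair $(A,B)$ with $K\subset\Int A$.
\end{lemma}

\begin{proof}
Let $B$ be a small closed thin neighborhood of $K$, and let $C$ be its constant from Lemma \ref{lem:rho}. Choose $\eta>0$ such that the $(2+2C)\eta$-neighborhood of $K$ lies in $B$, and let $A$ be the closed $\eta$-neighborhood. For large $k$ we have $|Q_ky|\leq2\eta$ on $A$, so the closure of the track of $A$ lies in $\Int B$. By Proposition \ref{prop:compress}, $\overline{\rho_1(A)}$ is a core.
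\end{proof}

\section{Construction of embeddings near compact sets}\label{sec:germs}

In this section $f_0$ and $f_1$ are locally reducible, and we apply the constructions of Section \ref{sec:thin} to both. A morphism is an \emph{embedding near $K$} if it maps a neighborhood of $K$ diffeomorphically onto an open set. For compact $K$, this holds as soon as it is injective on $K$ and has invertible differential there.

\begin{lemma}\label{lem:embed}
Let $K\subset K'\subset N_0$ be compact and let $\psi:f_0\to f_1$ be a morphism which is an embedding near $K$. Then $\psi$ is homotopic, relative to a neighborhood of $K$, to a morphism which is an embedding near $K'$.
\end{lemma}

\begin{proof}
We modify $\psi$ in three steps and keep its name. Twice we use the following device. Let $Z$ be compact, choose $m$ with $\psi(Z)\subset O_m\subset N_1$, and let $\sigma:N_0\to\mH_m^\perp$ be small on $Z$. Following $\Gamma_m(\cdot)\sigma(y)$ for unit time, as in Lemma \ref{lem:deform}, deforms $\psi$ near $Z$ into a morphism $\psi^\sigma$ with
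\begin{equation}\label{eq:tail}
Q_m\psi^\sigma=Q_m\psi+\sigma .
\end{equation}

Choose open neighborhoods $U_1,U_2,U_3$ of $K$ with $\overline{U_i}\subset U_{i+1}$ and $d\psi$ invertible on $U_3$. Apply Lemma \ref{lem:rho} to $K'$, with $k$ so large that the track of $K$ lies in $U_1$. Set $Z=\rho_1(K')$ and $P=O_k\cap\mH_k$.

\medskip\noindent\emph{Step 1: we make $\psi|_P$ an immersion near $Z$, relative to $\overline{U_2}$.}
Let $\lambda$ vanish on $\overline{U_2}$ and equal $1$ on an open neighborhood $G$ of $Z\setminus U_3$. Take $\sigma(y)=\lambda(y)\,\ell(y-Q_ky)$, where $\ell$ is a linear map from $\mH_k$ to the span of $e_{m+1},\dots,e_{m+2k}$. For small $\ell$, the differential of $\psi^\sigma$ is still invertible on the compact set $Z\setminus G\subset U_3$. By \eqref{eq:tail}, on $P\cap G$ the components $m+1,\dots,m+2k$ of $\psi^\sigma$ are the sum of a fixed map and of $\ell$. By Whitney's immersion lemma this sum is an immersion for almost every $\ell$. Choose such a small $\ell$ and cut off the homotopy.

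\medskip\noindent\emph{Step 2: we make $d\psi$ invertible on $K'$.}
Shrink $P$ around $Z$ so that $\psi|_P$ is an immersion. Let $\nu_z=(d\psi(z)\mH_k)^\perp$ be its normal bundle and $\pi_z$ the orthogonal projection onto $\nu_z$. The operator $d\psi(z)$ is invertible exactly when
\[
b_z=\pi_z\,d\psi(z)|_{\mH_k^\perp}:\mH_k^\perp\to\nu_z
\]
is invertible. By Kuiper's theorem there is a smooth family of isomorphisms $b'_z:\mH_k^\perp\to\nu_z$, $z\in P$, which agrees with $b$ near $P\cap\overline{U_1}$.

Since $z\in O_k$, we have $\mH_k+\cT_z=\mH$, and so $d\psi(z)\mH_k+\cT_{\psi(z)}=\mH$ by Lemma \ref{lem:local}. Let $\Lambda$ be the map of Lemma \ref{lem:anchor} for $f_1$. Then $\pi_z\Lambda(\psi(z)):E\to\nu_z$ is onto and has a right inverse $R_z$ which is smooth in $z$. For $y$ near $P$ put
\[
u(y)=R_z(b'_z-b_z)Q_ky,\qquad z=y-Q_ky .
\]
This map vanishes on $P$ and near $P\cap\overline{U_1}$. Deform $\psi$ near $Z$ by following $\Lambda(\cdot)u(y)$ for unit time. At $z\in P$ the new differential is $d\psi(z)+\Lambda(\psi(z))\,du(z)$. It is unchanged on $\mH_k$, and $b_z$ is replaced by $b'_z$, so it is invertible.

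Cutting off relative to $\overline{U_1}$, we obtain a morphism whose differential is invertible on an open set $U\supset Z\cup U_1$. Proposition \ref{prop:compress} gives an isotopy $h_t$ of $f_0$, stationary near $K$, with $h_1(K')\subset U$. We replace $\psi$ by $\psi\circ h_1$.

\medskip\noindent\emph{Step 3: we make $\psi$ injective on $K'$.}
By Step 2 there are $c,\eta>0$ such that $|\psi(y)-\psi(y')|\geq c|y-y'|$ for $y,y'\in K'$ with $|y-y'|\leq\eta$. So the set $\Delta\subset K'\times K'$ of pairs of distinct points with the same image is compact. It does not meet $K\times K$. Cover it by the relative interiors of finitely many compact sets $C\times C'$, where $C\cap C'=\emptyset$ and one of the factors does not meet $K$.

Consider one of these products, say with $C\cap K=\emptyset$, and choose $m$ with $\psi(K')\subset O_m$. Let $\lambda$ equal $1$ on $C$ and vanish near $C'\cup K$. There are arbitrarily small $v\in\mH_m^\perp$ outside the compact set $Q_m\psi(C')-Q_m\psi(C)$. By \eqref{eq:tail}, $\psi^{\lambda v}$ then has no double point in $C\times C'$. As $v\to0$, the map $\psi^{\lambda v}$ and its differential converge to those of $\psi$ uniformly on $K'$, and the Lipschitz constant of $\psi^{\lambda v}-\psi$ on $K'$ tends to zero. So for small $v$ the differential remains invertible on $K'$, and all double points lie in the interiors of the other products. Finitely many repetitions remove all double points.
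\end{proof}

The next lemma is the only place where the homotopy type of the leaves enters. A continuous map $p:\mathcal E\to B$ is a \emph{Serre microfibration} if every homotopy of maps from a disc to $B$, with a given initial lift, can be lifted for some positive time. By \cite[Lemma 2.2]{Wei05}, a Serre microfibration with weakly contractible fibers is a Serre fibration. Consequently, a section of such a map over a subcomplex of a finite complex in $B$ extends over the whole complex.

\begin{lemma}\label{lem:lift}
Let $\psi:f_0\to f_1$ be a weak equivalence which is an embedding near the compact set $K$, and let $K'\subset N_1$ be a compact set containing $\psi(K)$. Then there is a morphism $\chi$ into $f_0$, defined near $K'$, which equals the local inverse $\psi^{-1}$ near $\psi(K)$, and such that $\psi\circ\chi$ is homotopic to the inclusion relative to a neighborhood of $\psi(K)$.
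\end{lemma}

\begin{proof}
\emph{Step 1: a fibration over $N_1$.}
Let $\Lambda$ be the map of Lemma \ref{lem:anchor} for $f_1$, and let $\mathcal U=L^2([0,1],E)$. For $(y,u)\in N_1\times\mathcal U$ let $\gamma_{y,u}$ solve $\dot\gamma=\Lambda(\gamma)u$ with $\gamma(0)=y$. The end point $G(y,u)=\gamma_{y,u}(1)$ is a smooth map on an open subset of $N_1\times\mathcal U$. Consider
\[
p:\mathcal E=\{(y,u,x)\in N_1\times\mathcal U\times N_0\mid G(y,u)=\psi(x)\}\longrightarrow N_1,\qquad p(y,u,x)=y .
\]

Fix $y$ and let $S$ be its leaf. By uniqueness of solutions, $\gamma_{y,u}$ lies locally in plaques, so it is a $W^{1,2}$ path in $S$. The bundle map $\Lambda:S\times E\to TS$ is onto and has a smooth right inverse $\Lambda^+$. Consider the map $u\mapsto\gamma_{y,u}$ into the manifold of $W^{1,2}$ paths in $S$ starting at $y$. Its fibers are affine, and through each $u$ it has the global smooth section
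\[
\gamma\longmapsto u+\Lambda^+(\gamma)\bigl(\dot\gamma-\Lambda(\gamma)u\bigr).
\]
This has two consequences.

First, $p^{-1}(y)$ is homotopy equivalent to the space of pairs $(\gamma,x)$, where $\gamma$ is such a path, $x\in N_0^{f_0}$ and $\gamma(1)=\psi(x)$. Here $x$ is continuous for the leaf topology by Lemma \ref{lem:local}. As $W^{1,2}$ paths and continuous paths give weakly equivalent spaces, this is weakly equivalent to the homotopy fiber of $\psi:N_0^{f_0}\to N_1^{f_1}$ over $y$. So the fibers of $p$ are weakly contractible.

Second, the image of $\partial_uG(y,u)$ is $\cT_{G(y,u)}$. Since $\psi$ is transverse to the leaves, the differential of $G(y,u)-\psi(x)$ with respect to $(u,x)$ is onto at every point of $\mathcal E$. Let $\theta\mapsto(y,u,x)(\theta)$ be a continuous map from a disc to $\mathcal E$, and let $y_t(\theta)$ be a homotopy of its first component. Choose right inverses $R_\theta$ of this differential, continuously in $\theta$. The implicit function theorem with parameters gives, for small $t$, a continuous lift of $y_t$ whose last two components are $(u,x)(\theta)+R_\theta w_t(\theta)$, with $w_0=0$. So $p$ is a Serre microfibration, and Weiss's lemma applies.

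\medskip\noindent\emph{Step 2: a continuous section.}
Choose open neighborhoods $V_1,V_2,V_3$ of $\psi(K)$ with $\overline{V_i}\subset V_{i+1}$, such that the local inverse $\psi^{-1}$ is defined on $V_3$. Apply Lemma \ref{lem:rho} to $K'$, with $k$ so large that the track of $\psi(K)$ lies in $V_1$. Let $Z\subset N_1\cap\mH_k$ be a compact polyhedron containing $\rho_1(K')$, triangulated so finely that every simplex meeting $\overline{V_2}$ lies in $V_3$. Over these simplices we have the section $y\mapsto(y,0,\psi^{-1}(y))$. Extend it over $Z$. We obtain a continuous section $(y,u(y),x(y))$ of $p$ over $Z\cup\overline{V_2}$, given by the same formula on $\overline{V_2}$.

\medskip\noindent\emph{Step 3: smoothing.}
Let $\Xi(x,v)$ be the point reached from $\psi(x)$ by following $\Lambda(\cdot)v$ for unit time. The differential of $\Xi$ at $(x,0)$ is onto and has a right inverse $R(x)$ which is smooth in $x$. The map $(x,w)\mapsto\bigl(x,\Xi((x,0)+R(x)w)\bigr)$ is a diffeomorphism from a neighborhood of $N_0\times\{0\}$ onto a neighborhood $\mathcal O$ of the graph of $\psi$. Inverting it, we find a smooth map $(\hat x,\hat v):\mathcal O\to N_0\times E$ with
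\[
\Xi\bigl(\hat x(x,y'),\hat v(x,y')\bigr)=y',\qquad(\hat x,\hat v)(x,\psi(x))=(x,0).
\]

By a partition of unity, approximate $(u,x)$ uniformly on $Z$ by a smooth map $(u',x')$, defined near $Z\cup\overline{V_1}$ and equal to $(0,\psi^{-1})$ on $V_1$. Smooth functions are dense in $\mathcal U$, so we can arrange that $u'(y)(t)$ is smooth in $(t,y)$. If the approximation is good enough, then $(x'(y),G(y,u'(y)))\in\mathcal O$ for all $y$ in an open set $V\supset Z\cup V_1$. Write $\hat x(y)$ and $\hat v(y)$ for the values of $\hat x$ and $\hat v$ at this point.

Deform the inclusion of $V$ by following first $\Lambda u'(y)$ and then $-\Lambda\hat v(y)$. By Lemma \ref{lem:deform} this is a homotopy, relative to $V_1$, to a morphism $\alpha$ whose base map is $\psi\circ\hat x$. Since $M_0=N_0\times_{N_1}M_1$, there is a unique pair $\chi'$ with base map $\hat x$ such that $\psi\circ\chi'=\alpha$. It is a morphism: transversality follows from Lemma \ref{lem:local}, and the fiber product condition from those for $\psi$ and $\alpha$.

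Finally, Proposition \ref{prop:compress} gives an isotopy $h_t$ of $f_1$, stationary near $\psi(K)$, with $h_1(K')\subset V$. The morphism $\chi=\chi'\circ h_1$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:germ}
Let $\psi:f_0\to f_1$ be a weak equivalence which is an embedding near the compact set $K$, and let $K_0\subset N_0$ and $K_1\subset N_1$ be compact. Then $\psi$ is homotopic, relative to a neighborhood of $K$, to a morphism $\psi'$ which is an embedding near a compact set $K'$ with $K'\supset K_0$ and $\psi'(K')\supset K_1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:embed} we may enlarge $K$ so that it contains $K_0$. We may also assume that $K_1\supset\psi(K)$. Lemma \ref{lem:lift} provides $\chi$ near $K_1$. By Lemma \ref{lem:embed}, applied over the domain of $\chi$, we may assume that $\chi$ is an embedding near $K_1$. Put $K'=\chi(K_1)$, which contains $K$. Composing the homotopy from $\psi\circ\chi$ to the inclusion with $\chi^{-1}$ gives a homotopy from $\psi$ to $\chi^{-1}$, defined near $K'$ and stationary near $K$. Now cut it off.
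\end{proof}

\section{The classification theorem for locally reducible maps}\label{sec:main}

The following statement contains Theorem \ref{main1}, since a morphism homotopic to an equivalence is a weak equivalence.

\begin{theorem}\label{thm:rigid}
Let $\psi:f_0\to f_1$ be a morphism of locally reducible maps which is an embedding near a compact set $X$, possibly empty. Then $\psi$ is homotopic, relative to a neighborhood of $X$, to an open embedding. If $\psi$ is a weak equivalence, this open embedding can be chosen to be an equivalence.
\end{theorem}

\begin{proof}
Say that a morphism $\psi$ is \emph{tame} on a closed thin set $B\subset N_0$ if it is an embedding near $B$ and $\psi(B)$ is closed and thin. A morphism which is an embedding near a compact set is tame on all sufficiently small closed neighborhoods of that set. We first assume that $\psi$ is a weak equivalence.

\medskip\noindent\emph{Claim.} Let $(A,B)$ be a compressible pair such that $\psi$ is tame on $B$, and let $C_0\subset N_0$ and $C_1\subset N_1$ be thin. Then $\psi$ is homotopic relative to $A$ to a morphism $\psi''$ for which there is a compressible pair $(A'',B'')$ such that $\psi''$ is tame on $B''$,
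\[
A''\supset B\cup C_0\qquad\text{and}\qquad\psi''(A'')\supset C_1 .
\]

We may assume that $C_0\supset B$ and $C_1\supset\psi(B)$. Let $K$ be a core of $(A,B)$. Apply Lemma \ref{lem:rho} to $C_0$ and to $C_1$, and put
\[
K_0=\overline{\rho_1(C_0)}\cup\rho([0,1]\times K),\qquad K_1=\overline{\rho_1(C_1)}\cup\rho([0,1]\times\psi(K)) .
\]
Proposition \ref{prop:germ} gives a homotopy $\psi_t$ from $\psi$ to $\psi'$, and a compact set $K'$. By Lemma \ref{lem:pair} there is a compressible pair $(A',B')$ with $K'\subset\Int A'$, such that $\psi'$ is tame on $B'$. By Proposition \ref{prop:compress} there are isotopies $a_t$ of $f_0$ and $b_t$ of $f_1$, with thin supports disjoint from $K$ and from $\psi(K)$, such that
\[
a_1(C_0)\subset\Int A',\qquad b_1(C_1)\subset\psi'(\Int A') .
\]

Choose a neighborhood $U\subset B$ of $K$ such that $a_t$ and $\psi_t$ are stationary over $U$ and $b_t$ is stationary over $\psi(U)$. Only now do we use that $(A,B)$ is compressible: there is an isotopy $c_t$ of $f_0$, with support in $\Int B$, such that $c_1(A)\subset U$. By tameness, the image of this support under $\psi$ is closed in $N_1$. Hence $\psi\, c_t\,\psi^{-1}$, defined over $\psi(\Int B)$, extends by the identity to an isotopy $c'_t$ of $f_1$ with support in $\psi(B)$. Set
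\[
\psi''=(b_1c'_1)^{-1}\,\psi'\,a_1c_1,\qquad A''=(a_1c_1)^{-1}(A'),\qquad B''=(a_1c_1)^{-1}(B') .
\]
All four isotopies have thin support, so $(A'',B'')$ is compressible and $\psi''$ is tame on $B''$. Since $c_1$ preserves $C_0$ and $c'_1$ preserves $C_1$, we have $A''\supset C_0$ and $\psi''(A'')\supset C_1$. The homotopies
\[
(c'_t)^{-1}\,\psi\,c_t\qquad\text{and}\qquad(b_tc'_1)^{-1}\,\psi_t\,a_tc_1,
\]
one after the other, lead from $\psi$ to $\psi''$. The first is stationary over $B$. The second is stationary over $A$, because $c_1(A)\subset U$. This proves the claim.

\medskip
By Lemma \ref{lem:pair}, we can start from a compressible pair $(A_0,B_0)$ with $X\subset\Int A_0$, such that $\psi^0=\psi$ is tame on $B_0$. Apply the claim repeatedly, taking for $C_0$ and $C_1$ at step $j$ the sets $D_j$ of $N_0$ and $N_1$. We obtain morphisms $\psi^j$ and increasing closed sets $A_j$. The morphism $\psi^j$ is an embedding near $A_j$, and it is homotopic to $\psi^{j+1}$ relative to $A_j$. The interiors of the sets $A_j$ cover $N_0$, and the sets $\psi^j(A_j)$ cover $N_1$.

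So there is a morphism $\psi^\infty$ which equals $\psi^j$ over $A_j$ for every $j$. It is a bijective local diffeomorphism, hence an equivalence. Run the homotopy from $\psi^j$ to $\psi^{j+1}$ during the time $[1-2^{-j},1-2^{-j-1}]$. The result is locally constant in time near $t=1$, so it is a smooth homotopy from $\psi$ to $\psi^\infty$ relative to $A_0$.

If $\psi$ is an arbitrary morphism, omit $C_1$ and $K_1$, take $b_t=\id$, and use Lemma \ref{lem:embed} instead of Proposition \ref{prop:germ}. The limit is then an injective local diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The leaves of $f\times\id_\mH$ are the products $S\times\mH$, so the projection $f\times\id_\mH\to f$ is a weak equivalence. If $P$ is transverse to the leaves, the map $P\times\mH\to N$, $(p,v)\mapsto p$, defines a morphism $f|_P\times\id_\mH\to f$. By Lemma \ref{lem:local}, the leaves of its source are the components of the manifolds $(P\cap S)\times\mH$. So the hypothesis on $P$ says that it is a weak equivalence. In both cases Theorem \ref{main1} applies. Conversely, if $f=g\times\id_\mH$ with $g:X\to P$, then $P\times\{0\}$ has the stated properties.
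\end{proof}

\section{Morin maps of index zero}\label{sec:morin}

Let $f:M\to N$ be a Morin map, and let $y$ be a point whose preimages have multiplicities $d_1,\dots,d_l$. Near $y$ we can identify $f$ with $g_\omega\times\id_\mH$ near $(T^{d_1},\dots,T^{d_l},0)$, where $T$ is the variable of the polynomials. Three facts can be read off from this model.

First, $m(x)$ is the largest number $m$ such that every neighborhood of $x$ contains $m$ points of one fiber. So it is a topological invariant. Second, the total multiplicity of a fiber is locally constant modulo $2$, and it equals the cardinality of some nearby fibers. Third, the stratum of $y$ is locally given by the conditions $p_i=(T-a_i)^{d_i}$, $a_i\in\mR$. This set is swept out by translations of the roots and of $\mH$, which are liftable, and liftable flows preserve the strata. So $N^f$ is the disjoint union of the strata, each with its subspace topology.

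We call an ordering function $\xi$ \emph{regular} if it is smooth and $d\xi$ is injective on $\ker df$. Given an ordering function $\xi$ and $y\in N$, let
\[
\mathcal C(\xi,y)=\Bigl\{q\prod_{x\in f^{-1}(y)}(T-\xi(x))^{m(x)}\in\cP_d\Bigm|q>0\text{ on }\mR\Bigr\}.
\]
This set is convex. It is non-empty exactly when the total multiplicity of $f^{-1}(y)$ is at most $d$ and has the parity of $d$. A continuous morphism $f\to g_d$ is the same thing as a pair $(\xi,h)$, where $\xi$ is an ordering function and $h:N\to\cP_d$ is continuous with $h(y)\in\mathcal C(\xi,y)$ for all $y$.

\begin{lemma}\label{lem:convex}
Let $\xi$ be an ordering function and $y\in N$.
\begin{enumerate}[(i)]
\item Over a neighborhood of $y$ there is a regular ordering function which induces the same order as $\xi$ on all fibers and agrees with $\xi$ on $f^{-1}(y)$. A convex combination of ordering functions which induce the same order, with coefficients given by smooth functions on $N$, is another one. It is regular if they are.
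\item For every $p\in\mathcal C(\xi,y)$ there is a continuous morphism $(\xi,h)$, defined near $y$, with $h(y)=p$. If $\xi$ is regular, $h$ can be chosen smooth.
\item A continuous morphism $(\xi,h)$ is a smooth transverse pull-back square if and only if $\xi$ is regular and $h$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point $x_0$ of multiplicity $m$, identify $f$ with $g_m\times\id_\mH$ near $(0,T^m,0)$. We denote nearby points by $(x,p,v)$.

(i) Let $m\geq2$. The pairs of points $x<x'$ in a common fiber are parametrized by $(x,x',q,v)$, where $p=(T-x)(T-x')q$. Those in a small product neighborhood form a connected set. So $\xi(x')-\xi(x)$ has a constant sign $\pm$ there, and we use the function $\xi(x_0)\pm x$ near $x_0$. For $m=1$ we use the constant $\xi(x_0)$. The order between neighborhoods of different points of $f^{-1}(y)$ is correct by continuity.

Now use $x$, the non-constant coefficients of $p$, and $v$ as coordinates on $M$. Points of one fiber differ only in $x$, and $\partial_x$ spans $\ker df(x_0)$. So if $\xi$ is regular, the sign of $\partial_x\xi(x_0)$ is the above sign, which depends only on the order. Functions on $N$ are annihilated by $\ker df$, and the statement on convex combinations follows.

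(ii) It suffices to construct, for each $x_0\in f^{-1}(y)$, a family of monic polynomials of degree $m$ which equals $(T-\xi(x_0))^m$ at $y$, and whose real roots are the values of $\xi$ at the points of the fiber near $x_0$, with the right multiplicities. We then multiply these families with each other and with the positive factor of the given polynomial.

By Tietze's theorem, extend $\xi$ to a continuous real function $\tilde\xi(z,p,v)$ of all complex roots $z$ of $p$, and average it to make it invariant under conjugation. Then
\[
\prod_{p(z)=0}\bigl(T-\tilde\xi(z,p,v)-i\operatorname{Im}z\bigr),
\]
with roots counted with multiplicity, is a continuous family of the required kind.

If $\xi$ is regular, $(f,\xi)$ embeds $M$ as a hypersurface of $N\times\mR$. Let $G(y',T)$ be a local defining function with $dG\neq0$. The order of a zero of $G(y',\cdot)$ is the multiplicity of the corresponding point of $M$, because both numbers equal the dimension of the local algebra of the restriction of $f$ over a finite dimensional transversal. By the division theorem recalled in Appendix \ref{app:stable}, $G$ is a non-vanishing function times a smooth family of monic polynomials of degree $m$. This is the family we need.

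(iii) Let $\xi$ be regular and $h$ smooth. The function $h(y')(T)$ vanishes on the hypersurface, so it is locally a smooth multiple of $G$. The orders of the zeros in $T$ agree, so the factor does not vanish on the hypersurface. Hence $0$ is a regular value of $h(y')(T)$. This says that $h$ is transverse to $g_d$ and that $M$ is the fiber product. The converse is clear.
\end{proof}

\begin{proposition}\label{prop:smooth}
Every continuous morphism between Morin maps is homotopic, through continuous morphisms, to a morphism.
\end{proposition}

\begin{proof}
\emph{Step 1: morphisms into $g_d$.}
Let $(\xi,h):f\to g_d$ be a continuous morphism, with $\xi$ regular and $h$ smooth near a closed set $A\subset N$. Let $\eta:N\to(0,\infty)$ be continuous. We construct a homotopy $(\xi_t,h_t)$ of continuous morphisms, stationary near $A$, such that $|h_t-h|<\eta$, the function $\xi_1$ is regular, and $h_1$ is smooth.

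By Lemma \ref{lem:convex} (i) and a partition of unity there is a regular $\xi_1$ which induces the same order as $\xi$, equals $\xi$ near $A$, and approximates $\xi$ within any prescribed positive continuous function on $N$. Let $\xi_t$, $t\in\mR$, be convex combinations which equal $\xi$ for $t\leq1/3$ and $\xi_1$ for $t\geq2/3$. Replacing the real roots $\xi(x)$ of $h(y)$ by $\xi_t(x)$ gives an element of $\mathcal C(\xi_t,y)$. If the approximation is good enough, this element lies in the convex set
\[
\mathcal C'(t,y)=\{p\in\mathcal C(\xi_t,y)\mid|p-h(y)|<\eta(y)\},
\]
which is therefore not empty.

By Lemma \ref{lem:convex} (ii) and a partition of unity, there is a smooth $h_1$ with $h_1(y)\in\mathcal C'(1,y)$, equal to $h$ near $A$. Apply the continuous version of the same argument to the Morin map $\id_\mR\times f$. It gives a continuous family $h_t(y)\in\mathcal C'(t,y)$ which equals $h$ for $t\leq0$ and near $A$, and equals $h_1$ for $t\geq1$.

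\medskip\noindent\emph{Step 2: the general case.}
Let $\psi:f_0\to f_1$ be a continuous morphism. Choose a countable locally finite open cover $\{U_j\}$ of $N_0$ and a closed cover $\{C_j\}$ with $C_j\subset U_j$, such that $\psi(\overline{U_j})$ lies in an open set $V_j$ over which $f_1$ is a restriction of some $g_\omega\times\id_\mH$. Assume inductively that $\psi$ is a morphism near $A=C_1\cup\dots\cup C_{j-1}$.

Over $U_j$, the source of $f_0$ splits into $l$ open and closed pieces. There $\psi$ consists of $l$ continuous morphisms into the maps $g_{d_i}$ and of a continuous map into $\mH$. Deform the former by Step 1 and the latter by smooth approximation, relative to a neighborhood of $A\cap U_j$. By Lemmas \ref{lem:convex} (iii) and \ref{lem:stable}, the result is a morphism. By local finiteness, the deformation can be made so small that all conditions $\psi(\overline{U_i})\subset V_i$ persist. Cut it off with a function supported in $U_j$ and equal to $1$ near $C_j$. The new $\psi$ is a morphism near $A\cup C_j$. These homotopies have locally finite supports, so they can be concatenated.
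\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Clearly (i) implies (ii). Homeomorphisms preserve multiplicities and hence strata, so (ii) implies (iii). A homotopy of continuous morphisms restricts to a homotopy on each stratum. Thus, if (iii) holds, Proposition \ref{prop:smooth} produces a weak equivalence, and Theorem \ref{main1} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
The total multiplicity of every fiber is at most $d$ and has the parity of $d$. By Lemma \ref{lem:convex} and partitions of unity, there are a regular ordering function $\xi$ which induces the given order and a smooth $h$ with $h(y)\in\mathcal C(\xi,y)$. Together with the zero map into $\mH$ they define a morphism $f\to g_d\times\id_\mH$, by Lemma \ref{lem:stable}. Theorem \ref{main1} deforms it into an open embedding.

This morphism maps $N_\mu$ into $(\cP_d)_\mu\times\mH$. The set $(\cP_d)_\mu$ is the product of $\{x_1<\dots<x_l\}$ with the convex set of positive monic polynomials of degree $d-|\mu|$, so it is contractible. Each $N_\mu$ is open and closed in its stratum. If all the sets $N_\mu$ in the statement are contractible, they are therefore the leaves, the morphism is a weak equivalence, and Theorem \ref{main1} applies.

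Conversely, for $g_d\times\id_\mH$ the set of all pairs $x<x'$ in a common fiber is connected. So every ordering function induces the standard order or its reverse, and the sets $N_\mu$ are contractible.
\end{proof}

\section{Every proper homotopy class contains a stable map}\label{sec:exist}

We recall two results. The first is the classification in \cite{AR20}. Let $\Phi_n(\mH)$ be the space of Fredholm operators of index $n$. A framed submanifold $(X,A)$ of $M$ is a compact $n$-dimensional submanifold $X$ with a continuous map $A:M\to\Phi_n(\mH)$, smooth on $X$, such that $\ker A(x)=T_xX$ for $x\in X$. The Pontryagin manifold of a proper Fredholm map $f:M\to\mH$ at a regular value $y$ is $(f^{-1}(y),df)$. By \cite[Theorem 2]{AR20} this construction is a bijection from proper Fredholm homotopy classes to framed cobordism classes. Homotopic framings of the same $X$ are framed cobordant.

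The second is due to Tougeron. A germ of a map $g$ between finite dimensional manifolds has \emph{finite singularity type} if its factor of $T^1(g,p)$ is finite dimensional. For fixed dimensions of source and target, the $r$-jets of the germs without this property lie in an algebraic set whose codimension tends to infinity with $r$; see \cite[Chapter III, \S7]{GWPL76}.

\begin{proof}[Proof of Theorem \ref{main5}]
Let $\mA=\ell^2(\mathbb N\times\mathbb N)$, and regard $M$ as an open subset of $\mH$.

\medskip\noindent\emph{Step 1: it suffices to treat maps of the form $f\times\id_\mA$.}
Let $\hat f:M\to\mH$ be given, and let $X$ be the preimage of a regular value. Identify $\mH$ linearly with $\mH\times\mA$, and identify $M$ with $M\times\mA$ by a diffeomorphism homotopic to $x\mapsto(x,0)$. Homotopic embeddings of a compact manifold into a Hilbert manifold are ambient isotopic, so we may assume that this diffeomorphism equals $x\mapsto(x,0)$ on $X$. The Pontryagin manifold of $\hat f$ becomes a pair $(X\times\{0\},A)$.

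Along $X$, the operators $A$ and $d\hat f\oplus I$ are onto and have the same kernel. They differ by a map into the general linear group, so by Kuiper's theorem we may assume, after a homotopy of framings, that they agree there. The map $B\mapsto B\oplus I$ from $\Phi_n(\mH)$ to $\Phi_n(\mH\times\mA)$ is a homotopy equivalence, by the Atiyah--J\"anich theorem \cite[Appendix]{Ati89}. So $A$ is homotopic relative to $X\times\{0\}$ to $(x,a)\mapsto A_0(x)\oplus I$, where $A_0$ is a framing of $X$ in $M$. If $f:M\to\mH$ represents $(X,A_0)$, then $\hat f$ is proper Fredholm homotopic to $f\times\id_\mA$.

\medskip\noindent\emph{Step 2: an unfolding of $f$.}
Let $\beta_1,\beta_2,\dots$ be the monomials, including $1$, in the functions $\arctan\langle x,e_j\rangle$. On any finite dimensional submanifold of $M$, their linear combinations realize arbitrary jets at finitely many points. Choose $c_{ij}>0$ with $\sum c_{ij}\|\beta_i\|_{C^r}<\infty$ for all $r$, and set
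\[
k_a=\sum_{i,j}a_{ij}c_{ij}\,\beta_i\,e_j,\qquad F(x,a)=(f(x)+k_a(x),a)\qquad(a\in\mA).
\]
The operators $dk_a(x)$ are compact, and for bounded $a$ the values $k_a(x)$ lie in a compact set. So $(f(x)+tk_a(x),a)$ is a proper Fredholm homotopy from $f\times\id_\mA$ to $F$. Let $N'\subset\mH\times\mA$ be the largest open set over which $F$ is stable, and let $M'=F^{-1}(N')$.

Suppose that $y+\mH_j$ is transverse to $f+k_a$ along the fiber over $y$. Let $g$ be the restriction of $f+k_a$ over a neighborhood of $y$ in $y+\mH_j$. We claim that $(y,a)\in N'$ if $g$ has finite singularity type at every point of this fiber.

In this case the critical points in the fiber are isolated, hence finite in number, and $T^1(g,y)$ is a quotient of a space of jets at these points. So there is a finite dimensional subspace $\mA'\subset\mA$ such that the maps $k_{a'}$, $a'\in\mA'$, take values in $\mH_j$ and represent all elements of $T^1(g,y)$. The restriction of $F$ over $(y+\mH_j)\times(a+\mA')$ is locally $(x,a')\mapsto(g(x)+k_{a'}(x),a')$. It has the same space $T^1$, and its map $\kappa$ sends $a'$ to the class of $-k_{a'}$. So $\kappa$ is onto, and Proposition \ref{prop:criterion} proves the claim.

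\medskip\noindent\emph{Step 3: the inclusions $N'\subset\mH\times\mA$ and $M'\subset M\times\mA$ are weak homotopy equivalences.}
Let $t\mapsto(y(t),a(t))$ be a smooth map from a closed disc to $\mH\times\mA$. The map $g_t(x)=f(x)+k_{a(t)}(x)-y(t)$ is proper in $(t,x)$. So there are $j$ and $\eta>0$ such that $g_t$ is transverse to $\mH_j$ wherever $|g_t|<2\eta$. The manifolds
\[
X_t=\{x\mid g_t(x)\in\mH_j,\ |g_t(x)|<2\eta\}
\]
are the fibers of a submersion from a finite dimensional manifold $\mathcal X$ to the disc. The part $\mathcal X'$ of $\mathcal X$ where $|g_t|\leq\eta$ is compact.

Choose $r$ such that Tougeron's set has codimension larger than $\dim\mathcal X$. Choose a finite dimensional $\mA'\subset\mA$ such that the maps $k_{a'}$ take values in $\mH_j$ and realize all $r$-jets along $X_t$ at every point of $\mathcal X'$. By parametric transversality, for almost every $a'\in\mA'$ all the germs of $g_t+k_{a'}:X_t\to\mH_j$ at points of $\mathcal X'$ have finite singularity type. If moreover $|k_{a'}|\leq\eta/2$, Step 2 gives
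\[
(y(t)+w,\,a(t)+a')\in N'\qquad\text{for all $t$ and all $w\in\mH_j$ with $|w|\leq\eta/2$.}
\]
With $w=0$, this shows that arbitrarily small translations move the disc into $N'$. Now let $(x(t),a(t))$ be a disc in $M\times\mA$. Apply the above to its image under $F$, with $w=k_{a'}(x(t))$. This shows that $(x(t),a(t)+a')\in M'$. Since $N'$ and $M'$ are open, all relative homotopy groups vanish.

\medskip\noindent\emph{Step 4: conclusion.}
Let $y$ be a regular value of $f$ and put $Z=f^{-1}(y)\times\{0\}$. Then $(y,0)$ is a regular value of $F$ and belongs to $N'$. Apply Theorem \ref{thm:rigid} to identity maps. It gives diffeomorphisms $\alpha:M'\to M\times\mA$ and $\beta:N'\to\mH\times\mA$, homotopic to the inclusions relative to neighborhoods of $Z$ and of $(y,0)$.

The map $\hat F=\beta\circ F\circ\alpha^{-1}$ is proper, Fredholm and stable. Its fiber over $(y,0)$ is $Z$, and its differential is the product of $d\beta$, $dF\circ\alpha^{-1}$ and $d(\alpha^{-1})$. The outer factors are invertible and equal the identity on $Z$, and $\alpha^{-1}$ is homotopic to the identity of $M\times\mA$ relative to $Z$. By Kuiper's theorem, $d\hat F$ is homotopic to $dF$ relative to $Z$. So $\hat F$ and $F$ have framed cobordant Pontryagin manifolds and are proper Fredholm homotopic.
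\end{proof}

\appendix

\section{The infinitesimal criterion for stability}\label{app:stable}

We use the division theorem with parameters in a Banach space $E$, proved by Michor \cite{Mic80}. Let $\Delta$ be a smooth germ at the origin of $\mR\times E$ such that $\Delta(\cdot,0)$ vanishes to order exactly $k$. Then every smooth real germ on $\mR\times E$ can be written as $q(t,b)\Delta(t,b)+\sum_{j<k}a_j(b)t^j$, with smooth germs $q$ and $a_j$. Dividing $t^k$ by $\Delta$ shows that $\Delta$ is a unit times a monic polynomial of degree $k$ in $t$. The following two statements adapt the usual finite dimensional arguments.

\begin{lemma}\label{lem:prep}
Let $\mathcal R$ be the ring of smooth germs at the origin of $\mR^r\times E$, and let $\mathcal I$ be the ideal of germs vanishing on $\mR^r\times\{0\}$. Let $\mathcal Q$ be a finitely generated $\mathcal R$-module. If $q_1,\dots,q_s$ span $\mathcal Q/\mathcal I\mathcal Q$ over $\mR$, then they generate $\mathcal Q$ over the ring of germs on $E$.
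\end{lemma}

\begin{proof}
By Nakayama's lemma the $q_i$ generate $\mathcal Q$ over $\mathcal R$. This settles the case $r=0$. For $r\geq1$, let $t$ be the last coordinate of $\mR^r$, and write $tq_i=\sum_j(c_{ij}+w_{ij})q_j$ with $c_{ij}\in\mR$ and $w_{ij}\in\mathcal I$. The germ $\Delta=\det(t-c-w)$ annihilates $\mathcal Q$. On $\mR^r\times\{0\}$ it equals $\det(t-c)$, which is $t^k$ times a unit, for some $k$.

Let $\mathcal R'$ and $\mathcal I'$ consist of the germs in $\mathcal R$ and $\mathcal I$ which do not depend on $t$. Division by $\Delta$ shows that $\mathcal Q$ is finitely generated over $\mathcal R'$. If we divide an element of $\mathcal I$, the remainder restricted to $\mR^r\times\{0\}$ has degree less than $k$ and is divisible by $t^k$. So its coefficients lie in $\mathcal I'$. Hence $\mathcal I\mathcal Q=\mathcal I'\mathcal Q$, and we conclude by induction on $r$.
\end{proof}

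\begin{proposition}\label{prop:criterion}
Let $F:M\to N$ be a proper Fredholm map and let $P\subset N$ be a finite dimensional submanifold through $y$, transverse to $F$. If $\kappa:T_yP\to T^1(F|_P,y)$ is onto, then $F$ is stable over a neighborhood of $y$.
\end{proposition}

\begin{proof}
By Mather's criterion $F|_P$ is stable near $y$. Choose coordinates $(p,b)\in\mR^a\times\mH$ centered at $y$, in which $P=\{b=0\}$. It suffices to find a liftable bundle map near $y$ of the form $\Gamma(p,b)v=(\eta(p,b)v,v)$, $v\in\mH$. Indeed, following $\Gamma(\cdot)b$ from $(p,0)$ for unit time then defines an equivalence between $F|_P\times\id_\mH$ and $F$ near $y$.

As $T^1(F|_P,y)$ is finite dimensional, the fiber over $y$ contains finitely many critical points. At each of them there are coordinates $(z,b)\in\mR^r\times\mH$ in which $F(z,b)=(g_b(z),b)$. Take $E=\mR^a\times\mH\times\mH$, with points $(p,b,v)$. Let $\mathcal Q$ be the direct sum, over the critical points, of the modules
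\[
\mathcal R^a\big/\bigl(\partial_zg_b\,\mathcal R^r+(g_b(z)-p)\,\mathcal R^a\bigr),
\]
where $(g_b(z)-p)$ is the ideal generated by the components of this map. Then $\mathcal Q/\mathcal I\mathcal Q=T^1(F|_P,y)$, which by hypothesis is spanned by the constant vectors of $\mR^a$.

Apply Lemma \ref{lem:prep} to the element $\partial_bg_b(z)v$, substitute $p=g_b(z)$, and differentiate with respect to $v$ at $v=0$. We get
\[
\partial_bg_b(z)v+\partial_zg_b(z)\,\xi(z,b)v=\eta(g_b(z),b)v,
\]
with smooth operator valued maps $\xi$ and $\eta$, and with the same $\eta$ at all critical points. So $\Gamma$ has the lift $v\mapsto(\xi v,v)$ near each critical point of the fiber. Near the other points of the fiber it has a lift because $dF$ is onto. A partition of unity gives a lift near the whole fiber, and by properness over a neighborhood of $y$.
\end{proof}

\section{The role of the hypotheses}

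Local reducibility cannot be dropped. The proper Fredholm map $f(t,w)=(t^3+|w|^2t,w)$ on $\mR\times\mH$ has exactly one critical point. It is therefore not equivalent to $f\times\id_\mH$, although the inclusion and the projection are transverse pull-back squares which are homotopy inverse to each other.

Theorem \ref{main3} has no analogue in arbitrary index. If $\Sigma$ is an exotic $7$-sphere, the projections $\Sigma\times\mH\to\mH$ and $S^7\times\mH\to\mH$ are stable and equivalent by homeomorphisms, but their fibers are not diffeomorphic. This is why the morphisms in Theorem \ref{main1} have to identify the fibers smoothly.

Finally, Theorem \ref{main5} is a statement about homotopy classes. We do not claim that stable maps are dense in any smooth topology.

\end{document}
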